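\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\mb}{{\overline m}}
\newcommand{\Tmb}{\mathbb{T}_{\mb}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\RT}{\mathcal{R}}
\newcommand{\En}{\mathcal{E}}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{A counting proof of the Liouville property\\ for groups of bounded type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
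We give a short proof of the theorem of Amir, Angel, Matte Bon and Vir\'ag
that symmetric, finitely supported random walks on groups of tree
automorphisms of bounded type have the Liouville property. The proof rests on
one counting statement: the words whose inverted orbit has at most $r$ points
represent at most $C^r$ group elements. The same count also gives their
entropy bound for groups generated by bounded automata.
\end{abstract}

\section{Introduction}

Many groups with unusual growth or amenability properties are defined by an
action on a rooted tree. In the Grigorchuk group, the Basilica group, and
every other group generated by an automaton of bounded activity, each element
has non-trivial sections only near finitely many rays of the tree.
Automorphisms with this feature are said to be of \emph{bounded type}, whether
or not they come from an automaton.

Random walks entered the subject with the proof by Bartholdi and Vir\'ag
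\cite{BV05} that the Basilica group is amenable. That proof and its extensions
\cite{Kai05,Bri09,BKN10,AAV13} establish the Liouville property for specially
chosen measures. Amir, Angel, Matte Bon and Vir\'ag \cite{AAMV16} then treated
all symmetric, finitely supported measures on all groups of bounded type. They
view the sections at a deep level as random walks with internal degrees of
freedom, pass to traces of these walks, and bound the speed of the traces by
counting traverses and bad alignments. Matte Bon, Nekrashevych and Zheng
\cite{MNZ23} developed the counting of traverses further, for contracting
self-similar groups of conformal dimension less than two. Their result covers
bounded automata, but a general group of bounded type is not self-similar.

A second line of work uses the \emph{inverted orbits} of Bartholdi and
Erschler \cite{BE12}. For certain directed groups with their standard
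generators, Brieussel \cite{Bri13} and Amir and Vir\'ag \cite{AV17} encode a
group element by a finite labelled tree whose size is comparable to that of
the inverted orbit, and use this to bound the entropy. These are the closest
antecedents of the present paper. We show that an encoding of this kind exists
for any finite set of automorphisms of bounded type, and that it gives the
results of \cite{AAMV16} directly.

\subsection{Statement of results}

Our aim is a short proof of the main theorem of \cite{AAMV16}. Here $\Tmb$ is
the spherically homogeneous rooted tree with a bounded sequence of valencies
$\mb=(m_i)$, and $m_*=\max_i m_i$.

\begin{mainthm}[{\cite[Theorem 1]{AAMV16}}]\label{T:main}
Suppose that $G<\Aut(\Tmb)$ consists of automorphisms of bounded type. If
$\mu$ is a symmetric probability measure on $G$ with finite support, then
$\mu$ has the Liouville property.
\end{mainthm}

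The proof bounds the entropy $H(\mu^{*k})$ by a constant times the expected
size of the inverted orbit, for every $k$. Hence it also yields the
quantitative result of \cite{AAMV16} on the principal groups of directed
automorphisms $M(A,B)$, which are defined in Section~\ref{S:principal}.

\begin{mainthm}[{\cite[Theorem 2]{AAMV16}}]\label{T:quant}
Let $m_*\ge2$, put $\alpha=\log m_*/\log\frac{m_*^2}{m_*-1}$, and fix a group
$M(A,B)<\Aut(\Tmb)$. If $\mu$ is a symmetric probability measure on $M(A,B)$
with finite support, then
\[
H(\mu^{*k})\le Ck^\alpha\qquad(k\ge1),
\]
where $C$ depends on $\mu$ only through its support.
\end{mainthm}

Groups generated by bounded automata embed in groups of the form $M(A,B)$
\cite{BKN10}, so they too satisfy such a bound with $\alpha<1$.

\subsection{Preliminaries on the Liouville property}

A probability measure $\mu$ on a group has the \emph{Liouville property} if
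every bounded function satisfying $f(g)=\sum_h f(gh)\mu(h)$ for all $g$ is
constant on $\langle\supp\mu\rangle$. The \emph{entropy} of a discrete
probability measure $\nu$ is $H(\nu)=-\sum_g\nu(g)\log\nu(g)$. As in
\cite{AAMV16}, we use the entropy criterion.

\begin{thm}[\cite{Der80,KV83}]\label{T:criterion}
A probability measure $\mu$ of finite entropy on a countable group has the
Liouville property if and only if $H(\mu^{*k})=o(k)$.
\end{thm}

\subsection{Structure of the paper and overview of the proofs}

Section~\ref{S:trees} fixes notation. Section~\ref{S:tools} gives the short
proofs of two known facts, which together say that the inverted orbit of $k$
random steps has expected size $o(k)$.

Theorem~\ref{T:main} is proved in Section~\ref{S:main}. An inverted orbit with
$r$ points spans a subtree made of fewer than $2r$ unbranched segments, and
the group element can be read off from labels on this subtree. The segments
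may be long, so we cannot count vertex by vertex as in \cite{Bri13,AV17}. The
new observation is Lemma~\ref{L:segment}: once its first vertex is known, a
whole segment has only boundedly many possible shapes and labellings. It
follows that $O(r)$ bits describe the element.

This count replaces the walks with internal degrees of freedom, their traces,
the ascension inequality, the groupoid of directed automorphisms and the
estimates of bad events in \cite{AAMV16}. Two ingredients are shared with that
proof: recurrence of the Schreier graphs, and local finiteness of a power of a
finite group. Both are proved below. The only results quoted in the proof of
Theorem~\ref{T:main} are Theorem~\ref{T:criterion} and the Nash-Williams
criterion.

Section~\ref{S:quant}, which is not needed for Theorem~\ref{T:main}, adds a
resistance estimate and deduces Theorem~\ref{T:quant}.

\section{Rooted trees and their automorphisms}\label{S:trees}

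The vertices of $\Tmb$ at level $n$ are the strings $x_n\dots x_1$ with
$x_i\in\{0,\dots,m_i-1\}$, and the children of $v$ are the strings $xv$. We
call $x_i$ the letter in \emph{position} $i$. A \emph{ray} is a left-infinite
string $\gamma=\cdots x_2x_1$, and $\gamma_n=x_n\dots x_1$ is its vertex at
level $n$.

The group $\Aut(\Tmb)$ of root-preserving automorphisms acts on the right on
vertices and on rays. It preserves the first position in which two rays
differ. The \emph{section} $g|_v$ at a vertex $v$ of level $n$ is the
automorphism of the tree with valencies $(m_{n+1},m_{n+2},\dots)$ defined by
$(uv)\cdot g=(u\cdot g|_v)(v\cdot g)$. For a product $g=s_1\cdots s_k$ we
always write $g_i=s_1\cdots s_i$, with $g_0=e$. Then
\begin{equation}\label{E:product}
g|_v=s_1|_{v\cdot g_0}\;s_2|_{v\cdot g_1}\cdots s_k|_{v\cdot g_{k-1}}.
\end{equation}

An automorphism has \emph{depth at most $K$} if its sections at level $K$ are
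trivial, that is, if it never changes a letter beyond position $K$. Such
automorphisms form a group.

\begin{defin}
An automorphism $g$ is of \emph{bounded type} if there are finitely many rays
and an integer $K$ such that $g|_v$ has depth at most $K$ for each vertex $v$
lying on none of these rays.
\end{defin}

From now on $\mu$ is as in Theorem~\ref{T:main} and $S=\supp\mu$. We may assume
that $G=\langle S\rangle$. Since $S$ is finite, we can fix a finite non-empty
set of rays $\Sigma$ and an integer $K$ such that
\begin{equation}\label{E:bounded}
s|_v\text{ has depth at most $K$ whenever $s\in S$ and $v$ lies on no ray of
$\Sigma$.}
\end{equation}
Put $\Sigma^+=\Sigma\cup(\Sigma\cdot S)$. A quantity is called \emph{bounded}
if it has a bound depending only on $S$, $\Sigma$, $K$ and $m_*$.

\section{Tools for random walks on the space of rays}\label{S:tools}

Let $\bs_1,\bs_2,\dots$ be independent with law $\mu$, and let
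$\bg_k=\bs_1\cdots\bs_k$. For a ray $\xi$, let
$T_\xi=\inf\{j\ge1:\xi\cdot\bg_j=\xi\}$.

\subsection{Inverted orbits}

The \emph{inverted orbit} of a non-empty word $w=s_1\dots s_k$ over $S$ is the
set of rays
\[
O(w)=\{\xi\cdot g_i^{-1}:\ \xi\in\Sigma,\ 0\le i<k\}.
\]
Write $\mathbf O_k=O(\bs_1\dots\bs_k)$. The following computation is from
\cite{AV17}; see also \cite{BE17}.

\begin{lemma}\label{L:orbit}
We have $\E|\mathbf O_k|\le\sum_{\xi\in\Sigma}\E[T_\xi\wedge k]$.
\end{lemma}

\begin{proof}
Fix $\xi$, and count each ray of the sequence
$(\xi\cdot\bg_i^{-1})_{0\le i<k}$ at its last appearance. The index $i$ is a
last appearance exactly when $\xi\cdot\bs_{i+1}\cdots\bs_j\ne\xi$ for all
$i<j<k$. This has probability $\P(T_\xi>k-1-i)$, and these probabilities add
up to $\E[T_\xi\wedge k]$.
\end{proof}

\subsection{Recurrence of the Schreier graphs}

As $\mu$ is symmetric, $(\xi\cdot\bg_j)_j$ is the random walk on the network
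of rays with conductances $c(\gamma,\gamma')=\mu\{s:\gamma\cdot s=\gamma'\}$.
We use the Nash-Williams criterion \cite[Chapter 2]{LP16} in the following
form: a connected, locally finite network is recurrent if some vertex is
separated from infinity by each of infinitely many pairwise disjoint finite
sets of edges with uniformly bounded total conductances. The next lemma is due
to Bondarenko \cite{Bon07} for automata and to Juschenko, Nekrashevych and de
la Salle \cite{JNS16} in general, and we follow their cutset argument.

\begin{lemma}\label{L:recurrent}
For each $\xi\in\Sigma$, the return time $T_\xi$ is almost surely finite.
\end{lemma}

\begin{proof}
Let $Y_n$ be the finite set of rays that agree beyond position $n$ with some
ray of $\Sigma^+$. These sets contain $\Sigma$ and increase with $n$. Their
union $Y$ is invariant under $S$. Indeed $\Sigma\cdot S\subset\Sigma^+$, and
by \eqref{E:bounded} a generator changes only finitely many letters of a ray
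outside $\Sigma$.

For $n\ge K$, let $\Pi_n$ be the set of edges leaving $Y_n$. If
$\gamma\in Y_n$ and $\gamma\cdot s\notin Y_n$, then $s$ changes a letter of
$\gamma$ beyond position $n$, so $\gamma_{n-K}$ lies on a ray of $\Sigma$.
This leaves at most $|\Sigma|\,m_*^K\,|\Sigma^+|$ choices for $\gamma$, so
$|\Pi_n|$ is bounded. Each edge of $Y$ belongs to only finitely many $\Pi_n$,
so a subsequence of the $\Pi_n$ is pairwise disjoint. Hence the orbit of $\xi$
is either finite or recurrent by the Nash-Williams criterion.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:main}

The theorem will follow from a deterministic statement.

\begin{prop}\label{P:count}
There is a constant $D$ such that, for every $r\ge1$, the words $w$ with
$|O(w)|\le r$ represent at most $D^{2r}$ elements of $G$.
\end{prop}

\subsection{Sections along the ray tree}

Let $w=s_1\dots s_k$ represent $g$. Following \cite{AV17}, we call the union
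of the rays in $O(w)$ the \emph{ray tree} $\RT(w)$. Say that step $i$ is
\emph{singular} for a vertex $v$ if $v\cdot g_{i-1}$ lies on a ray of
$\Sigma$. Thus $v\in\RT(w)$ exactly when some step is singular for $v$.

The \emph{label} $\lambda(g,v)$ is the permutation that $g|_v$ induces on the
strings of length $K+1$. For each level of $v$ we number these strings once
and for all. All labels then lie in a single finite group $F$, the symmetric
group on $m_*^{K+1}$ points, and they multiply as in \eqref{E:product}.

\begin{lemma}\label{L:determined}
The tree $\RT(w)$ and the labels $\lambda(g,v)$, $v\in\RT(w)$, determine $g$.
\end{lemma}

\begin{proof}
It suffices to recover, for each vertex $u$, the permutation that $g|_u$
induces on the first letter. Let $v$ be the last vertex of $\RT(w)$ on the path
from the root to $u$. If $u$ is within distance $K$ of $v$, the permutation can
be read from $\lambda(g,v)$. Otherwise let $v'$ be the vertex after $v$ on the
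path. No step is singular for $v'$, so $g|_{v'}$ has depth at most $K$ by
\eqref{E:product} and \eqref{E:bounded}. Hence $g|_u=e$.
\end{proof}

Call a vertex \emph{branching} if it has at least two children in $\RT(w)$.
Given $v\in\RT(w)$ at level $n$, follow $\RT(w)$ from $v$ away from the root,
stopping at the first branching vertex. This gives a path
$u_n=v,u_{n+1},\dots,u_p$, indexed by level, where $p=\infty$ if no branching
vertex is met. The \emph{segment at $v$} consists of this path, its labels
$\lambda(g,u_j)$ and, if $p<\infty$, the set of letters $x$ with
$xu_p\in\RT(w)$.

\begin{lemma}\label{L:segment}
There is a constant $D$ such that, for every vertex $v$, the segment at $v$
takes at most $D$ values as $w$ runs over all words with $v\in\RT(w)$.
\end{lemma}

\begin{proof}
There are boundedly many possibilities for the final set of letters, and for
the part of the labelled path up to level $n+K$. So we may suppose that
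$p\ge n+K$. It remains to count the possibilities for the letters and labels
beyond level $n+K$, and for $p$.

List the pairs $(i,\xi)$ with $1\le i\le k$, $\xi\in\Sigma$ and
$\xi_n=v\cdot g_{i-1}$, in non-decreasing order of $i$. The indices $i$ that
occur are the singular steps for $v$, and the corresponding rays
$\xi\cdot g_{i-1}^{-1}$ are exactly the rays of $O(w)$ through $v$. Each of
these rays contains the whole path, so
\begin{equation}\label{E:singular}
u_j\cdot g_{i-1}=\xi_j\quad\text{for every listed pair $(i,\xi)$ and every
vertex $u_j$ of the path.}
\end{equation}
If instead step $i$ is not singular for $v$, then by \eqref{E:bounded}
\begin{equation}\label{E:regular}
s_i\text{ changes no letter beyond position $n+K$ in any ray through }
v\cdot g_{i-1}.
\end{equation}

\emph{Letters.} Let $(i,\xi)$ be the first listed pair. The steps before $i$
are not singular, so by \eqref{E:regular} the string $u_j$ agrees beyond
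position $n+K$ with $u_j\cdot g_{i-1}=\xi_j$. Thus the letters of the path
beyond position $n+K$ are those of $\xi$, for which there are $|\Sigma|$
choices.

\emph{Labels.} Let $Q<F^{\mathbb N}$ be generated by the sequences
$(\lambda(s,\xi_j))_{j\ge0}$ with $s\in S$ and $\xi\in\Sigma$. This group does
not depend on $v$ or $w$. It is finite, because $\mathbb N$ splits into
finitely many classes on which every generator, and hence every element of
$Q$, is constant. For a vertex $u_j$ of the path with $j\ge n+K$, consider
\[
\lambda(g,u_j)=\lambda(s_1,u_j\cdot g_0)\cdots\lambda(s_k,u_j\cdot g_{k-1}).
\]
By \eqref{E:regular}, the non-singular steps contribute trivial factors. For
each singular step $i$ choose a listed pair $(i,\xi)$. By \eqref{E:singular},
the $i$th factor is $\lambda(s_i,\xi_j)$ for all these $j$. Hence a single
$q\in Q$ satisfies $\lambda(g,u_j)=q_j$ for all these $j$, and there are $|Q|$
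choices for it.

\emph{Length.} Suppose that $p<\infty$. The rays of $O(w)$ through $v$ all
contain $u_p$, but they do not all have the same letter in position $p+1$. So
some two consecutive pairs $(i,\xi)$, $(i',\eta)$ of the list give rays that
first differ in position $p+1$. Applying $g_{i'-1}$, we find that
\[
\xi\cdot s_i\cdots s_{i'-1}\qquad\text{and}\qquad\eta
\]
first differ in position $p+1$. If $i=i'$, the former ray is $\xi$. If $i<i'$,
it agrees with $\xi\cdot s_i$ beyond position $n+K$ by \eqref{E:regular},
since no step strictly between $i$ and $i'$ is singular. In both cases there
is $\zeta\in\Sigma^+$ such that $p+1$ is the first position beyond $n+K$ in
which $\zeta$ and $\eta$ differ. Including $p=\infty$, this leaves at most
$|\Sigma^+||\Sigma|+1$ choices for $p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:count}]
The segments at the root and at the children in $\RT(w)$ of branching vertices
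partition $\RT(w)$. Each of them ends at a branching vertex or contains the
tail of a ray of $O(w)$. A union of at most $r$ rays has fewer than $r$
branching vertices, so there are fewer than $2r$ segments. Reveal them in
depth-first order. The segments already revealed determine whether any remain,
and where the next one starts. By Lemma~\ref{L:segment} there are therefore at
most $D^{2r}$ labelled ray trees, and Lemma~\ref{L:determined} completes the
proof.
\end{proof}

\subsection{Vanishing of asymptotic entropy}

For $g\in G$, let $\|g\|\ge1$ be the least value of $|O(w)|$ over the
non-empty words representing $g$, and put $\nu(g)=(2D^2)^{-\|g\|}$.
Proposition~\ref{P:count} gives $\sum_g\nu(g)\le\sum_{r\ge1}2^{-r}=1$. By
Jensen's inequality, $H(\mu^{*k})\le-\E\log\nu(\bg_k)$. Since
$\|\bg_k\|\le|\mathbf O_k|$, Lemma~\ref{L:orbit} now gives
\begin{equation}\label{E:entropy}
H(\mu^{*k})\le\log(2D^2)\,\E|\mathbf O_k|
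\le\log(2D^2)\sum_{\xi\in\Sigma}\E[T_\xi\wedge k].
\end{equation}
By Lemma~\ref{L:recurrent} and dominated convergence,
$\E[T_\xi\wedge k]/k\to0$ for each $\xi\in\Sigma$. Hence $H(\mu^{*k})=o(k)$,
and Theorem~\ref{T:main} follows from Theorem~\ref{T:criterion}. \qed

\begin{remark}
Symmetry of $\mu$ was needed only for Lemma~\ref{L:recurrent}. The inequality
\eqref{E:entropy} holds for every finitely supported measure on a group of
bounded type.
\end{remark}

\section{Proof of Theorem~\ref{T:quant}}\label{S:quant}

In view of \eqref{E:entropy}, it remains to estimate $\E[T_\xi\wedge k]$.
Below, $C$ denotes constants depending only on $S$, $A$, $B$ and $\mb$.

\subsection{Principal groups of directed automorphisms}\label{S:principal}

Let $o=\cdots000$. Let $A$ be a finite group of automorphisms that fix $o$ and
whose sections at vertices off $o$ have depth at most one. Let $B$ be a group
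of automorphisms of depth at most one. The \emph{principal group of directed
automorphisms} \cite{Bri09,AAMV16} is $M=M(A,B)=\langle A\cup B\rangle$. An
element of $B$ can change only the first letter of a ray. An element of $A$
can change only the first non-zero letter, which stays non-zero, and the
letter after it.

The set $A\cup B$ satisfies \eqref{E:bounded} with the single ray $o$ and
$K=1$. Write each $s\in S$ as a non-empty word over $A\cup B$, and let $\Sigma$
be the union of the inverted orbits of $o$ under these words. By
\eqref{E:product}, the set $S$ satisfies \eqref{E:bounded} with this $\Sigma$
and $K=1$. Note that $\Sigma\subset o\cdot M$.

If some $m_i$ equals $1$, then the rays with zeros from position $i$ on form a
finite invariant set containing $o$, and the entropy is bounded by
\eqref{E:entropy}. So assume that all $m_i\ge2$, and put
\[
V_n=\prod_{i=1}^n m_i,\qquad R_n=\prod_{i=1}^n\frac{m_i}{m_i-1}.
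\]

\subsection{Resistances in the Schreier graph}

Let $Z$ be the $M$-invariant set of rays with finitely many non-zero letters.
The \emph{energy} of $f:Z\to\mathbb R$ is
\[
\En(f)=\frac12\sum_{s\in S}\mu(s)\sum_{\gamma\in Z}
\bigl(f(\gamma\cdot s)-f(\gamma)\bigr)^2.
\]
The next lemma is the resistance computation of \cite{AV17,AAMV16}, based on
the Gray code and written here in terms of a test function.

\begin{lemma}\label{L:test}
For each $n\ge1$ and $\xi\in\Sigma$ there is a function $f_\xi$ on $Z$,
supported on $V_n$ rays, with $f_\xi(\xi)=1$ and $\En(f_\xi)\le C/R_n$.
\end{lemma}

\begin{proof}
For $\gamma=\cdots x_2x_1\in Z$, let $b_i=1$ if $x_i\ne0$ and $b_i=0$
otherwise. Let $d_i\in\{0,1\}$ be the parity of $b_i+b_{i+1}+\cdots$, and put
$\tau(\gamma)=\sum_id_i2^{i-1}$. The integer $\tau(\gamma)$ and the sequence
$(b_i)$ determine each other, and $\tau(\gamma)<2^n$ exactly when $b_i=0$ for
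all $i>n$. The number $N(t)$ of rays with $\tau(\gamma)=t$ is
$\prod_{i:b_i=1}(m_i-1)$. Hence
\[
\sum_{t<2^n}N(t)=V_n,\qquad\sum_{t<2^n}\frac1{N(t)}=R_n.
\]

An element of $A\cup B$ changes $\tau$ by at most $1$. Indeed, flipping $b_1$
flips only $d_1$. If $j$ is the first position with $b_j=1$, then
$d_1=\dots=d_j\ne d_{j+1}$, and flipping $b_{j+1}$ flips exactly these $j+1$
digits.

Define
\[
f(\gamma)=\frac1{R_n}\sum_{\tau(\gamma)\le t<2^n}\frac1{N(t)},\qquad
\delta(g)=\Bigl(\sum_{\gamma\in Z}\bigl(f(\gamma\cdot g)-f(\gamma)\bigr)^2
\Bigr)^{1/2}\quad(g\in M).
\]
Then $f(o)=1$ and $f$ is supported on $V_n$ rays. For $a\in A\cup B$, at most
$2N(t)$ rays $\gamma$ have $\{\tau(\gamma),\tau(\gamma\cdot a)\}=\{t,t+1\}$,
so
\[
\delta(a)^2\le\sum_{t<2^n}\frac{2N(t)}{R_n^2N(t)^2}=\frac2{R_n}.
\]
By the triangle inequality, $\delta(g)^2\le2|g|^2/R_n$, where $|g|$ is the word
length over $A\cup B$. Finally, fix $h\in M$ with $\xi\cdot h=o$, independently
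of $n$, and put $f_\xi(\gamma)=f(\gamma\cdot h)$. Then
$\En(f_\xi)=\frac12\sum_s\mu(s)\,\delta(h^{-1}sh)^2\le C/R_n$.
\end{proof}

\subsection{Entropy estimate}

Let $U$ be the support of $f_\xi$. We use two standard facts about the walk
started at $\xi$; see \cite[Chapter 2]{LP16}. By Dirichlet's principle, it
leaves $U$ before time $T_\xi$ with probability at most $\En(f_\xi)$. Also,
since it is recurrent and the counting measure is stationary, it visits each
ray of its orbit once in expectation during the times $0\le j<T_\xi$. If the
walk stays in $U$ until it returns, then $T_\xi$ is the number of these visits
to $U$. Therefore
\[
\E[T_\xi\wedge k]\le|U|+k\,\En(f_\xi).
\]
With \eqref{E:entropy} and Lemma~\ref{L:test}, this gives
$H(\mu^{*k})\le C(V_n+k/R_n)$ for all $n,k\ge1$.

We choose the level as in \cite{AAMV16}. Let $n\ge1$ be least with
$V_nR_n\ge k$, so that $V_{n-1}R_{n-1}\le k$. The ratio
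$\log m/\log\frac{m^2}{m-1}$ increases with $m\ge2$, so
$m_i\le\bigl(\frac{m_i^2}{m_i-1}\bigr)^\alpha$ for every $i$. Hence
\[
H(\mu^{*k})\le2CV_n\le2Cm_*V_{n-1}\le2Cm_*(V_{n-1}R_{n-1})^\alpha
\le2Cm_*k^\alpha,
\]
which proves Theorem~\ref{T:quant}. \qed

\end{document}
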